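\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\Mt}{{\mathcal M}}
\newcommand{\Rt}{{\mathcal R}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[Quasi-analyticity of meandromorphic sums]{A short proof of the quasi-analyticity of meandromorphic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D60; Secondary 40G10}

\begin{document}

\begin{abstract}
Meandromorphic sums are series of holomorphic functions whose singularities may accumulate. Garay and van Straten proved that such a sum is determined by its Taylor series at a point, when the perforation is Diophantine and the poles lie on finitely many well separated rays. We give a short proof of this theorem. It consists in writing one Cauchy integral and moving its contour, for each term of the series, into the disc where the Taylor series of that term converges. Gevrey estimates, Watson's lemma and the polar decomposition are not needed.
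\end{abstract}
\maketitle

\section*{Introduction}

This paper is concerned with the identity theorem for infinite sums of holomorphic functions, at a point where the singularities of the terms accumulate. The model case is Poincar\'e's series~\cite[\S 119]{Poincare}
$$\sum_{n\ge1}\frac{q^n}{1+nz},\qquad 0<q<1 .$$
The Taylor series of the $n$-th term converges for $|z|<1/n$. Adding these series gives a divergent expansion, and one asks whether it still determines the function.

The question goes back to Borel's theory of {\em monogenic functions}. Borel answered it positively when the singularities can be enclosed in extremely small discs~\cite{Borel}, and Winkler weakened his condition~\cite{Winkler}. Marmi and Sauzin recovered the quantum logarithm from its asymptotic expansions at roots of unity and at points of constant type~\cite[\S 4]{MS}. Garay and van Straten then introduced {\em meandromorphic sums}, for which the singularities are arbitrary and the radii of the discs decrease only like a power of $n$. Their main theorem states that these sums are quasi-analytic if the poles lie on rays which are far enough apart~\cite[Theorem~2]{GS}.

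Their proof is the only one we know. It starts from a Taylor formula along paths which go round the discs, and deduces Gevrey asymptotics. Summation to the least term then shows that a flat sum is exponentially small, so that it vanishes between the rays by Watson's lemma. Finally, a polar decomposition and analytic continuation are used to reach the remaining points.

We replace the analytic part of this chain by one exchange of summations. A Cauchy integral gives a linear form $L_t$ which tends to the evaluation at a given point as $t\to\infty$, and whose contour can be pushed as close to the origin as we wish. We push it into the disc of convergence of the $n$-th term. This costs a factor $e^{o(n)}$, while the term is exponentially small. So $L_t$ may be computed from the Taylor coefficients, and a flat sum is zero. The proof uses only Cauchy's formula, Cauchy's inequalities and the identity theorem.

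The integral itself is classical. Damping a part of a Cauchy integral by an exponential factor is Carleman's device~\cite{Carleman,GK}, and $L_t$ is a truncated Borel--Laplace sum. Inverse Laplace integrals on vertical lines are also the tool of the Watson--Nevanlinna--Sokal theorem~\cite{Watson,Nevanlinna,Sokal}, and they give one of the proofs of Watson's lemma in~\cite{GG}. In that theory one integrates the remainder of an asymptotic expansion, which has to be estimated first. Here the line is chosen according to the term of the series, and only convergent expansions are integrated. The reduction to sectors by means of cones, and the plan of concluding by analytic continuation and continuity, are taken from~\cite{GS}. No result of that paper is used.

\subsection*{Content of the paper}
The first section recalls the definitions.\\
The second section contains the Cauchy integral and the {\em summation lemma}.\\
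In the third section, we state the theorem and prove it.\\
The appendix, which is not needed for the proof, relates our formula to Borel summation and recovers the Gevrey property.

\section{Perforations and meandromorphic sums}

\subsection{Perforations}
We recall the notions of~\cite[\S 2 and \S 5]{GS}, writing each sheet of the stack as a copy of the plane. The open disc of centre $p$ and radius $r$ is denoted by $D(p,r)$, and $|g|_X$ is the supremum of $|g|$ on $X$.

For each $n\ge1$, we are given a discrete set $P_n\subset\CM$ of {\em poles}, and each $p\in P_n$ has a radius $r(n,p)>0$.\footnote{A sheet with index $0$ is included by shifting the index, which changes only the constants $c$ and $A$ below.} A bounded function $r$ is a {\em $\lambda$-radius function}, where $\lambda>1$, if for each $n$ the discs $D(p,\lambda r(n,p))$ have disjoint closures and radii bounded away from zero. It is {\em $(c,\alpha)$-Diophantine} if
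$$r(n,p)\ge c\,n^{-\alpha}\qquad(n\ge1,\ p\in P_n).$$
An open set $U$ has perforations $U_n$ and a {\em residual set} $\Rt_r(U)$:
$$U_n=U\setminus\bigcup_{p\in P_n}D(p,r(n,p)),\qquad \Rt_r(U)=\bigcap_n U_n .$$

\begin{definition}
A {\em meandromorphic germ} $f\in\Mt^r_{z_0}$ is represented by an open neighbourhood $U$ of $z_0$ and functions $f_n$, holomorphic near $U_n$, such that
$$|f_n|_{U_n}\le A\rho^n\qquad\text{and}\qquad\sum_n\#(P_n\cap U)\,\rho^n<\infty$$
for some $A>0$ and $0<\rho<1$.
\end{definition}

The sum $S(f)=\sum_nf_n$ converges uniformly on $\Rt_r(U)$. It is therefore continuous on this set and holomorphic in its interior.

\subsection{The Taylor map}
\label{SS::Taylor}
Let $r$ be $(c,\alpha)$-Diophantine and let $z_0\in\Rt_{\lambda r}(\CM)$. We take $z_0=0$ and $U=D(0,s)$. The condition on $z_0$ reads
\begin{equation}
\label{E::far}
|p|\ge\lambda\, r(n,p)\qquad(n\ge1,\ p\in P_n).
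\end{equation}
The disc $D(p,r(n,p))$ is thus at distance at least $(\lambda-1)r(n,p)$ from the origin, and
\begin{equation}
\label{E::disc}
D(0,\delta_n)\subset U_n,\qquad \delta_n:=\delta n^{-\alpha},\quad \delta:=\min\bigl(s,(\lambda-1)c\bigr).
\end{equation}
On $D(0,\delta_n)$ we expand $f_n=\sum_ka_{n,k}z^k$. Cauchy's inequalities give
\begin{equation}
\label{E::Cauchy}
|a_{n,k}|\le A\rho^n\delta_n^{-k},
\end{equation}
so the series $a_k:=\sum_na_{n,k}$ converge absolutely. As in~\cite{GS}, the {\em Taylor map} is obtained by differentiating term by term:
$$T(S(f))=\sum_{k\ge0}a_kz^k\in\CM[[z]].$$

This notation is justified because the series is the asymptotic expansion of the sum. Indeed, for $z\in U_n$,
$$\Bigl|f_n(z)-\sum_{k<m}a_{n,k}z^k\Bigr|\le(m+1)A\rho^n\bigl(|z|/\delta_n\bigr)^m .$$
For $|z|\ge\delta_n$, this follows from \eqref{E::Cauchy} and the triangle inequality. For $|z|<\delta_n$, it is the Schwarz lemma, as the remainder vanishes to order $m$ and is bounded by $(m+1)A\rho^n$ on the disc. Summing over $n$, we get
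\begin{equation}
\label{E::asymptotic}
S(f)(z)=\sum_{k<m}a_kz^k+O(|z|^m)\qquad\text{on }\Rt_r(U).
\end{equation}
Hence $S(f)$ determines the $a_k$ as soon as the origin is not isolated in the residual set, which will be the case below. We make no other use of \eqref{E::asymptotic} in the proof.

\section{Summation in a sector}

Throughout this section, $0<\beta<2$ and $\Sigma$ is the sector of width $\beta\pi$
$$\Sigma=\{z\in\CM:\ 0<|z|<s,\ |\arg z|<\beta\pi/2\}.$$

\subsection{A Cauchy integral}

\begin{lemma}
\label{L::form}
Let $0<x<s/4$ and $t>0$. There is a linear form $L_t$ on the bounded holomorphic functions $g:\Sigma\to\CM$ such that
\begin{enumerate}
\item[(a)] $|L_t(g)-g(x)|\le e^{-t/2}\,|g|_\Sigma$;
\item[(b)] $|L_t(g)|\le e^{tb}\sup\{|g(z)|:\ z\in\Sigma,\ |z|\le xb^{-\beta}\}$ for every $b\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $w\mapsto xw^{-\beta}$, with the principal branch, sends the half-plane $\re w\ge1/2$ into $\Sigma$. For $b=1/2$ and for $b\ge2$, put
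$$I_b(g)=\frac1{2i\pi}\int_{b-i\infty}^{b+i\infty}g(xw^{-\beta})\,\frac{e^{t(w-1)}}{w(w-1)}\,dw .$$
On these lines $|w|\ge|w-1|$, and the integral of $|w-1|^{-2}$ is $\pi/|b-1|\le2\pi$. Therefore
$$|I_b(g)|\le e^{t(b-1)}\sup_{\re w=b}|g(xw^{-\beta})| .$$
In a strip $1/2\le\re w\le b$, the integrand is $O(|w|^{-2})$ at infinity. Its only possible pole is $w=1$, with residue $g(x)$. By Cauchy's formula,
$$I_b(g)=g(x)+I_{1/2}(g)\qquad(b\ge2).$$
So $L_t(g):=I_b(g)$ does not depend on $b\ge2$. The estimate for $I_{1/2}$ gives (a), and the estimate for $I_b$ gives (b).
\end{proof}

\subsection{The summation lemma}

\begin{lemma}
\label{L::sum}
Let $0<\alpha<\beta$, $0<\rho<1$ and $\delta_n=\delta n^{-\alpha}$ with $\delta>0$. For $n\ge1$, let $f_n$ be holomorphic and bounded by $A\rho^n$ on $\Sigma\cup D(0,\delta_n)$, with Taylor coefficients $a_{n,k}$ at the origin. Put $F=\sum_nf_n$ and $a_k=\sum_na_{n,k}$. Then
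\begin{equation}
\label{E::sum}
F(x)=\lim_{t\to\infty}\ \sum_{k\ge0}a_kL_t(z^k)\qquad(0<x<s/4).
\end{equation}
In particular, if all the $a_k$ vanish, then $F=0$ on $\Sigma$.
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and put
$$b_n=2+(2x/\delta_n)^{1/\beta}.$$
Then $xb_n^{-\beta}\le\delta_n/2$, and $b_n=o(n)$ because $\alpha<\beta$. On the disc $|z|\le\delta_n/2$, the Taylor series of $f_n$ converges uniformly and, by Cauchy's inequalities, $|a_{n,k}z^k|\le A\rho^n2^{-k}$. So (b), with $b=b_n$, gives
$$L_t(f_n)=\sum_ka_{n,k}L_t(z^k),\qquad |a_{n,k}L_t(z^k)|\le A\rho^ne^{tb_n}\,2^{-k}.$$
As $b_n=o(n)$, the last bound is summable over all pairs $(n,k)$. By (a), the form $L_t$ is continuous for the norm $|\cdot|_\Sigma$. Hence
$$L_t(F)=\sum_n\sum_ka_{n,k}L_t(z^k)=\sum_ka_kL_t(z^k),$$
and \eqref{E::sum} follows from (a) as $t\to\infty$. If all the $a_k$ vanish, the holomorphic function $F$ is zero on the interval $(0,s/4)$, hence on $\Sigma$.
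\end{proof}

\noindent{\bf Example.} Take $f_n=c_n/(1+nz)$ with $c_n=O(\rho^n)$. We have $|1+nz|\ge1/2$ both for $|z|<1/(2n)$ and for $|\arg z|<3\pi/4$. The lemma applies with $\alpha=1$ and $\beta=3/2$. So Poincar\'e's series is determined, among all series of this form, by its divergent expansion.

\section{Quasi-analyticity}

\subsection{The theorem}

\begin{theorem}[Garay and van Straten]
\label{T::main}
Let $r$ be a $(c,\alpha)$-Diophantine $\lambda$-radius function, $0<\alpha<2$, and let $z_0\in\Rt_{\lambda r}(\CM)$. Suppose that the poles in some neighbourhood of $z_0$ are carried by finitely many rays starting at $z_0$, and that these rays cut the plane into sectors which are all wider than
$$\alpha\pi+2\arcsin(1/\lambda).$$
If $f\in\Mt^r_{z_0}$ and $T(S(f))=0$, then $S(f)=0$ on $\Rt_r(U)$ for some neighbourhood $U$ of $z_0$. Thus the linear map $T:S(\Mt^r_{z_0})\to\CM[[z-z_0]]$ is injective.
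\end{theorem}

This contains Theorem~2 of~\cite{GS}, where it is further assumed that $|z_0|<1$, that $r\le1$, and that $(2\lambda-1)r(n,p)\le\lambda-1$ whenever $D(p,\lambda r(n,p))$ meets the unit disc.

\subsection{Proof of Theorem~\ref{T::main}}
We take $z_0=0$ and write $F=S(f)$ and $\gamma=\arcsin(1/\lambda)$. By \eqref{E::far}, the disc $D(p,r(n,p))$ is at distance at least $(1-1/\lambda)|p|$ from the origin. We can therefore choose a disc $U=D(0,s)$ on which $f$ is represented, and such that every removed disc which meets $U$ is centred on one of the rays. If there is no ray, then $F$ is holomorphic on $U$ with Taylor series $\sum a_kz^k$, and we are done. We assume from now on that there is at least one.

\medskip
\noindent{\em The sectors.} Around each ray, consider the closed cone of half-angle $\gamma$. Again by \eqref{E::far}, it contains all the removed discs centred on that ray. The assumption on the widths shows that two cones meet only at the origin, and that the complement of the cones in $U$ is a finite union of open sectors, each of width $\beta\pi$ for some $\beta\in(\alpha,2)$. Such a sector lies in every $U_n$. In view of \eqref{E::disc}, Lemma~\ref{L::sum} applies after a rotation. So $F=0$ on all these sectors.

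\medskip
\noindent{\em The cones.} We have $F(0)=a_0=0$. Let $z\neq0$ be a point of $\Rt_r(U)$ in one of the cones. After a rotation, and if necessary a reflection $f_n(w)\mapsto\overline{f_n(\bar w)}$, the ray is $\RM_{>0}$ and $0\le\arg z\le\gamma$. Choose $\phi\in(\gamma,\pi)$ such that the points of $U$ with $\gamma<\arg w<\phi$ belong to the adjacent sector $\Sigma$, and consider the open set
$$W=\{w\in U:\ 0<\arg w<\phi,\ \ |w|>|z|,\ \ \re w<\re z\}.$$

\begin{center}
\begin{tikzpicture}[scale=1.05]
\fill[gray!35] (15.61:3.219) arc (15.61:45:3.219) -- (3.1,3.1) -- cycle;
\draw (0,0) -- (5,0) node[right] {$\RM_{>0}$};
\draw[dashed] (0,0) -- (25:4.9) node[right] {$\arg w=\gamma$};
\draw[dotted] (0,0) -- (45:4.9) node[right] {$\arg w=\phi$};
\foreach \u/\v in {2.6/1.0,1.3/0.45,0.7/0.25,0.35/0.12}
  {\draw (\u,0) circle (\v); \fill (\u,0) circle (0.025);}
\fill (0,0) circle (0.04) node[left] {$0$};
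\fill (3.1,0.866) circle (0.045) node[above right] {$z$};
\node at (2.82,2.2) {$W$};
\node at (3.75,2.5) {$\Sigma$};
\end{tikzpicture}
\end{center}

For $w\in W$ and $p>0$, we have
$$|w-p|^2-|z-p|^2=|w|^2-|z|^2+2p\,\re(z-w)>0 .$$
Since $z$ avoids the removed discs centred on $\RM_{>0}$, so does $w$. Moreover $w$ is outside the other cones. Hence $W\subset\Rt_r(U)$, and $F$ is holomorphic on $W$.

Increasing the argument of a point of $W$ towards $\phi$, at constant modulus, lowers its real part. So the point stays in $W$, and it ends up in $\Sigma$. Every component of $W$ thus meets $\Sigma$, and $F=0$ on $W$. Finally, if $\arg z<\psi<\phi$, then $(|z|+\eta)e^{i\psi}\in W$ for all small $\eta>0$. So $z$ is in the closure of $W$, and $F(z)=0$ by continuity. \qed

\medskip
The proof uses neither the disjointness of the discs nor the bound on the number of poles. The geometric decay of the terms can also be weakened. If $\beta\pi$ is the smallest width of the sectors between the cones, the same argument works when $|f_n|_{U_n}\le Ae^{-n^\kappa}$ with $\kappa>\alpha/\beta$, because $b_n=O(n^{\alpha/\beta})$.

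\appendix
\section{Borel sums and Gevrey asymptotics}

\subsection{The Borel--Laplace formula}
The convolution of $e^t$ with $t^{\beta k}/\Gamma(1+\beta k)$ has Laplace transform $w^{-\beta k-1}(w-1)^{-1}$ for $\re w>1$. This function is integrable on vertical lines, so the inversion formula gives
$$L_t(z^k)=\frac{x^k}{\Gamma(1+\beta k)}\int_0^te^{-\tau}\tau^{\beta k}\,d\tau .$$
The integrands are positive, and the series in \eqref{E::sum} converges absolutely for each $t$. We may therefore exchange the sum and the integral:
$$F(x)=\lim_{t\to\infty}\int_0^te^{-\tau}\sum_{k\ge0}\frac{a_k\,(x\tau^\beta)^k}{\Gamma(1+\beta k)}\,d\tau .$$
Thus $F$ is the sum of its Taylor series by the classical generalisation of Borel's integral method~\cite{Hardy}. By Lemma~\ref{L::form}, stopping the integral at $t$ produces an error of at most $e^{-t/2}|F|_\Sigma$.

\subsection{The Gevrey property}
The computation of \S\ref{SS::Taylor} gives, for the constant in \eqref{E::asymptotic}, the value
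$$C_m=(m+1)A\,\delta^{-m}\sum_nn^{\alpha m}\rho^n .$$
Choose $\sigma>0$ with $\rho e^{\alpha\sigma}<1$. The inequality $n^m\le m!\,\sigma^{-m}e^{\sigma n}$ shows that $C_m\le C^{m+1}(m!)^\alpha$ for some constant $C$. This is the Gevrey property of the expansion established in~\cite[\S 5]{GS}.

\end{document}
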